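\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title{Integral curves of quasiconformal vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector field $f$ is \emph{$\delta$-monotone} if
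$\ip{f(x)-f(y)}{x-y}\geq\delta|f(x)-f(y)||x-y|$ for all $x,y$.
Iwaniec, Kovalev and Onninen proved that if $\delta>0$, then only one integral
curve passes through each point where $f\neq0$. They asked whether this is true
of every quasiconformal field. We answer in the negative and find the exact
threshold: for every dimension $n\geq2$ and every $K>1$, uniqueness holds in the
class of $K$-quasiconformal $\delta$-monotone fields if and only if
$\delta\geq0$. We also show that Osgood's condition cannot be weakened for
quasiconformal fields.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a continuous vector field on a domain $\Omega\subseteq\R^n$, $n\geq2$.
Call $x_0\in\Omega$ a \emph{branching point} of $f$ if the problem
\begin{equation}\label{ivp}
  \gamma'(t)=f(\gamma(t)),\qquad \gamma(0)=x_0
\end{equation}
has two solutions that agree on no neighborhood of $t=0$. Call $x_0$
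\emph{critical} if $f(x_0)=0$.

Suppose that $f$, regarded as a mapping, is quasiconformal. Then it is locally
H\"older continuous, but in general no better, and a critical point may well be
a branching point: consider $f(x)=|x|^{-1/2}x$. We determine when branching can
occur at the other points.

\subsection*{Quasiconformal fields}
We use the following terminology.

\begin{defn}
Let $K\geq1$ and $-1\leq\delta\leq1$. A continuous field $f:\Omega\to\R^n$ is
\begin{enum}
\item \emph{$K$-quasiconformal} if it is injective and sense-preserving, and
$$
  \limsup_{r\to0}\frac{\max_{|y-x|=r}|f(y)-f(x)|}{\min_{|y-x|=r}|f(y)-f(x)|}\leq K
  \qquad\text{for all $x\in\Omega$},
$$
\item \emph{$\delta$-monotone} if
$\ip{f(x)-f(y)}{x-y}\geq\delta|f(x)-f(y)||x-y|$ for all $x,y\in\Omega$,
\item \emph{monotone} if it is $0$-monotone.
\end{enum}
\end{defn}

Quasiconformal fields should not be confused with Reimann's generators of
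quasiconformal flows~\cite{Rei}, which satisfy Osgood's uniqueness condition.
Monotonicity alone gives uniqueness backward in time, but not forward.

The problem~\eqref{ivp} for quasiconformal fields was studied by Iwaniec,
Kovalev and Onninen~\cite{IKO}. They excluded non-critical branching points in
three cases:
\begin{enumerate}[\rm(a)]
\item $f$ is $\delta$-monotone with $\delta>0$; a nonconstant field of this kind
is quasiconformal by~\cite{Kov},
\item $f$ is a \emph{reduced} quasiconformal mapping of $\C$, that is,
$|f_{\bar z}|\leq k\re f_z$ for some $k<1$; such a field is monotone,
\item $f$ is quasiconformal and has bounded variation on $C^1$ curves.
\end{enumerate}
They list four classes of planar fields, each strictly larger than the previous
one: $\delta$-monotone with $\delta>0$, reduced, monotone quasiconformal, and
quasiconformal. Their theorems cover the first two. Criterion (c) does not reach
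the third, because already a reduced mapping can have infinite variation on a
segment~\cite{KO1}. The introduction of~\cite{IKO} ends with the following
question, on which we know of no later progress.

\begin{question}[\cite{IKO}]\label{Q}
Let $f:\Omega\to\R^n$ be quasiconformal and $f(x_0)\neq0$. Is the local solution
of~\eqref{ivp} unique?
\end{question}

\subsection*{Monotone graphs}
Our approach comes from the paper of Zindulka, Hru\v s\'ak, M\'atrai, Nekvinda
and Vlas\'ak~\cite{ZHMNV} on monotone metric spaces. An arc with parametrization
$g$ is such a space if $|g(a)-g(t)|\leq c|g(a)-g(b)|$ whenever $a<t<b$. Following
the usage of geometric function theory, we say that it has \emph{bounded
turning}. The von Koch curve has bounded turning and dimension greater than $1$.
By contrast, the graph of a continuous function has dimension $1$ as soon as it
has bounded turning~\cite[Corollary~3.6]{ZHMNV}. The reason lies in its
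horizontal chords: between the ends of such a chord the function oscillates by
at most a constant times the length of the chord~\cite[Lemma~2.3]{ZHMNV}.

We apply this idea to the velocity $g=\gamma'=f\circ\gamma$ of a solution.
Quasiconformality gives $g$ bounded turning. If $f$ is monotone, then the speed
$|g|$ does not decrease, so in the plane $g$ is essentially a graph in polar
coordinates. Horizontal chords then show that halving the mesh adds only a
bounded amount to the length of an inscribed polygon. An argument of Osgood's
type can just tolerate this logarithmic growth. If instead $g$ is allowed to be
a curve of von Koch's type, then there is enough room to hide a branching
equation inside $f$.

Section~\ref{sec:arcs} contains preliminaries. In Section~\ref{sec:log} we prove
that logarithmic growth implies uniqueness. It follows that a planar solution
through a non-critical point is unique as soon as either its speed or its
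direction has bounded variation (Theorem~\ref{thm:bv}). This improves~(c).

In Section~\ref{sec:mono} we prove, in all dimensions, that a monotone
quasiconformal field has no non-critical branching point
(Theorem~\ref{thm:mono}). This contains the uniqueness statements (a) and~(b).

In Section~\ref{sec:ex} we answer Question~\ref{Q} in the negative. For all
$n\geq2$, $K>1$ and $\delta<0$ there is a $K$-quasiconformal $\delta$-monotone
field on $\R^n$ with a non-critical branching point (Theorem~\ref{thm:delta}).
So the threshold is exactly $\delta=0$. A second example has a whole arc of such
points, and any prescribed concave modulus of continuity that fails Osgood's
condition (Theorem~\ref{thm:osgood}).

A few questions are collected in Section~\ref{sec:Q}.

\section{Images of short arcs}\label{sec:arcs}

In Sections~\ref{sec:arcs}--\ref{sec:mono} the field $f:\Omega\to\R^n$ is
quasiconformal, and intervals are compact and non-degenerate. Let $J=[a,b]$. We
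write $|J|=b-a$ and, for a function $v$ on $J$,
$$
  v[J]=v(b)-v(a).
$$
The two halves of $J$ are $J^-$ and $J^+$. The partition of $J$ into $2^m$ equal
intervals is $\PP_m(J)$.

The only property of quasiconformal mappings that we need is their local
quasisymmetry.

\begin{prop}[{\cite[Theorems 11.3 and 11.14]{Hei}}]\label{qs}
Every point of $\Omega$ is the center of a ball $B\subseteq\Omega$ for which there
are $A\geq1$ and $\alpha\in(0,1]$ such that, with
$\eta(\varrho)=A\max(\varrho^\alpha,\varrho^{1/\alpha})$,
\begin{equation}\label{eq:qs}
  |f(x)-f(z)|\leq\eta\Bigl(\frac{|x-z|}{|y-z|}\Bigr)|f(y)-f(z)|
  \qquad\text{for $x,y,z\in B$, $y\neq z$}.
\end{equation}
\end{prop}

\begin{defn}
A $C^1$ curve $\gamma:I\to\Omega$ with $|I|\leq1$ is a \emph{short arc} if there
are a unit vector $e$ and a ball $B$ satisfying~\eqref{eq:qs} such that
\begin{enum}
\item $|\gamma'-e|\leq\frac14$ on $I$,
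\item $B$ contains every point within distance $|I|$ of $\gamma(I)$,
\item $\diam f(B)\leq\frac12$.
\end{enum}
\end{defn}

Suppose $f(x_0)\neq0$. Multiplying $f$ by a positive constant only rescales time,
so we may assume $|f(x_0)|=1$. Then each solution of~\eqref{ivp} is a short arc
on $[-T,T]$ for small $T$: take $e=f(x_0)$ and a ball on which
$|f-e|\leq\frac14$. Small pieces of a line, parametrized with unit speed, are
short arcs too.

Given a short arc $\gamma$ and an interval $J\subseteq I$, put
$$
  g=f\circ\gamma,\qquad D(J)=|g[J]|,\qquad V_m(J)=\sum_{J'\in\PP_m(J)}D(J').
$$
Note that $0<D(J)\leq\frac12$. Until the end of Section~\ref{sec:mono}, the
letter $C$ denotes constants that may depend on the field and the arc, but not on
the subintervals, points and integers under consideration.

\begin{lem}\label{basic}
Let $\gamma$ be a short arc and $J\subseteq I$.
\begin{enum}
\item If $t\in J$, $x\in B$ and $|x-\gamma(t)|\leq\varrho|J|$, then
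$|f(x)-g(t)|\leq C\eta(\varrho)D(J)$,
\item $\diam g(J)\leq CD(J)$, so $g$ has bounded turning,
\item if $J'\subseteq J$, then $D(J')\leq C(|J'|/|J|)^\alpha D(J)$.
\end{enum}
\end{lem}
\begin{proof}
We have $\frac34|t-t'|\leq|\gamma(t)-\gamma(t')|\leq\frac54|t-t'|$ on $I$. Let $b$
be an endpoint of $J$ with $|b-t|\geq|J|/2$. Two applications of~\eqref{eq:qs} give
$$
  |f(x)-g(t)|\leq\eta(\tfrac83\varrho)\,|g(b)-g(t)|
  \leq\eta(\tfrac83\varrho)\,\eta(\tfrac53)\,D(J).
$$
This is (i). Taking $x$ on the arc yields (ii) and (iii).
\end{proof}

The next condition says that inscribed polygons grow logarithmically with the
number of their sides, and that the growth can be localized.

\begin{defn}
A short arc satisfies \emph{condition $\mathsf L$} if there are a nondecreasing
function $u:I\to\R$ and a constant $C$ such that
\begin{equation}\tag{$\mathsf L$}
  V_m(J)\leq C\bigl(D(J)+m\,u[J]\bigr)
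  \qquad\text{for all $J\subseteq I$ and $m\geq0$}.
\end{equation}
\end{defn}

\section{Logarithmic length vs.~uniqueness}\label{sec:log}

As in~\cite{IKO}, we compare two solutions on time intervals whose length is
comparable to the distance between them. The new point is that $g$ need not be
rectifiable.

\begin{thm}\label{thm:L}
Let $\gamma:I\to\Omega$ be an integral curve of $f$ that is a short arc and
satisfies $\mathsf L$. If an integral curve $\tilde\gamma:I\to B$ agrees with
$\gamma$ at one time, then $\tilde\gamma=\gamma$. In particular, $\gamma(t)$ is not
a branching point for any $t$ interior to $I$.
\end{thm}
\begin{proof}
Put $s(t)=|\tilde\gamma(t)-\gamma(t)|$ and suppose that $s$ is not identically
zero. The argument below is symmetric under reversal of time, so we may assume
that $s(a)=0$ and $s>0$ on $(a,b]$ for some $a<b$.

For large $k$ let $t_k$ be the first time after $a$ at which $s=2^{-k}$, and let
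$T_k=[t_{k+1},t_k]$. These intervals do not overlap. Hence $|T_k|\to0$ and
$D(T_k)\to0$. On $T_k$ we have $s\leq2^{-k}$, and
\begin{equation}\label{eq:gain}
  2^{-k-1}=s[T_k]\leq\int_{T_k}|f(\tilde\gamma(t))-g(t)|\,dt.
\end{equation}
The integrand is at most $\frac12$, so $2^{-k}\leq|T_k|\leq1$. Thus there is
$m\in\{0,\dots,k\}$ such that the intervals of $\PP_m(T_k)$ have length between
$2^{-k}$ and $2^{1-k}$. If $J$ is one of them and $t\in J$, then $s(t)\leq|J|$, and
Lemma~\ref{basic}(i) gives $|f(\tilde\gamma(t))-g(t)|\leq CD(J)$. Insert this
into~\eqref{eq:gain} and use $\mathsf L$ to get
$$
  1\leq CV_m(T_k)\leq C\bigl(D(T_k)+k\,u[T_k]\bigr).
$$
Since $D(T_k)\to0$, it follows that $u[T_k]\geq1/(Ck)$ for all large $k$. This is
impossible, because $\sum_ku[T_k]\leq u[I]<\infty$.

The last statement follows by restricting $\gamma$ to a small interval about $t$.
\end{proof}

We now verify $\mathsf L$ by the horizontal chord argument of~\cite{ZHMNV}.

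\begin{lem}\label{chords}
Let $\gamma$ be a short arc and $\Psi:g(I)\to\R^n$ a bi-Lipschitz embedding. If
$n-1$ of the coordinates of $\Psi\circ g$ have bounded variation, then $\gamma$
satisfies~$\mathsf L$.
\end{lem}
\begin{proof}
Let $u$ be the sum of the variation functions of these $n-1$ coordinates and let
$v$ be the remaining coordinate. For every $J\subseteq I$ we have
\begin{equation}\label{eq:uv}
  |v[J]|\leq CD(J),\qquad D(J)\leq C\bigl(|v[J]|+u[J]\bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:chord}
  |v[J^-]|+|v[J^+]|\leq|v[J]|+Cu[J].
\end{equation}
This is clear unless $v[J^-]$ and $v[J^+]$ have opposite signs. In that case the
left side equals $|v[J]|+2\mu$, where $\mu=\min(|v[J^-]|,|v[J^+]|)$. Let $c$ be the
midpoint of $J$. By continuity there are $a'\in J^-$ and $b'\in J^+$ with
$v(a')=v(b')$ and $|v(c)-v(a')|=\mu$. So $J'=[a',b']$ spans a horizontal chord.
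Lemma~\ref{basic}(ii) and~\eqref{eq:uv} give
$$
  \mu\leq C\diam g(J')\leq CD(J')\leq Cu[J']\leq Cu[J],
$$
which proves~\eqref{eq:chord}.

Applying~\eqref{eq:chord} to $m$ successive generations of halves, we obtain
$$
  \sum_{J'\in\PP_m(J)}|v[J']|\leq|v[J]|+Cm\,u[J].
$$
Together with~\eqref{eq:uv} this yields $\mathsf L$.
\end{proof}

\begin{thm}\label{thm:bv}
Let $f$ be quasiconformal, let $f(x_0)\neq0$ and let $\gamma$ be a solution
of~\eqref{ivp}. Suppose that near $t=0$ one of the following holds:
\begin{enum}
\item $n-1$ of the coordinates of $\gamma'$ have bounded variation,
\item $n=2$, and $|\gamma'|$ or $\gamma'/|\gamma'|$ has bounded variation.
\end{enum}
Then $x_0$ is not a branching point.
\end{thm}
\begin{proof}
We may assume that $\gamma$ is a short arc. Apply Lemma~\ref{chords} and
Theorem~\ref{thm:L}. In case (i) let $\Psi$ be the identity. In case (ii) let it be
a branch of the complex logarithm on the disc $|w-e|\leq\frac14$.
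\end{proof}

\section{Monotone fields}\label{sec:mono}

This section is devoted to the positive half of our answer. At no extra cost we
allow a one-sided Lipschitz condition in place of monotonicity.

\begin{thm}\label{thm:mono}
Let $f:\Omega\to\R^n$ be quasiconformal. Suppose that for some $L\geq0$
\begin{equation}\label{eq:osl}
  \ip{f(x)-f(y)}{x-y}\geq-L|x-y|^2\qquad\text{for all $x,y\in\Omega$}.
\end{equation}
Then $f$ has no non-critical branching point.
\end{thm}

By Theorem~\ref{thm:L} it is enough to prove the following.

\begin{prop}\label{monoL}
Let $f$ be as in Theorem~\ref{thm:mono}. If a short arc $\gamma$ is an integral
curve of $f$, or a segment with unit speed, then it satisfies $\mathsf L$.
\end{prop}

For planar integral curves this follows from Lemma~\ref{chords}, since the next
lemma shows that the speed has bounded variation. In higher dimensions one
monotone coordinate is not enough. Indeed, if $\kappa$ is the usual
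parametrization of the von Koch curve, then $t\mapsto(t,\kappa(t))$ has bounded
turning and its image has dimension greater than $1$. We will find a substitute
for~\eqref{eq:chord} by testing~\eqref{eq:osl} at a point off the arc.

Fix $f$ and $\gamma$ as in Proposition~\ref{monoL}. In both cases we have
\begin{equation}\label{eq:osc}
  \diam\gamma'(J)\leq CD(J),
\end{equation}
since either $\gamma'=g$ or $\gamma'$ is constant.

\begin{lem}\label{speed}
There is a nondecreasing function $u$ on $I$ such that the quantity
$U(J)=u[J]+D(J)^2$ satisfies
$$
  L|J|\leq U(J)\quad\text{and}\quad\ip{g[J]}{\gamma[J]}\leq C|J|\,U(J)
  \qquad\text{for all $J\subseteq I$}.
$$
\end{lem}
\begin{proof}
For a segment with direction $e$, the function $\ip ge+Lt$ is nondecreasing
by~\eqref{eq:osl}, and $u=\ip ge+2Lt$ works.

For an integral curve we use the classical monotonicity of the speed
(cf.~\cite{Bre}). Let $h>0$ and $w(t)=\gamma(t+h)-\gamma(t)$. By~\eqref{eq:osl},
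$$
  (\tfrac12|w|^2)'=\ip{g(t+h)-g(t)}{w(t)}\geq-L|w|^2\geq-2Lh^2.
$$
Divide by $h^2$ and let $h\to0$ to see that $\frac12|g|^2+2Lt$ is nondecreasing.
Put $u=\frac12|g|^2+3Lt$. Then $u[J]\geq L|J|$. For $J=[a,b]$, the vector
$\gamma[J]/|J|$ is the mean of $g$ over $J$, so it is within $CD(J)$ of
$\frac12(g(a)+g(b))$. Therefore
$$
  \frac{\ip{g[J]}{\gamma[J]}}{|J|}\leq\tfrac12|g(b)|^2-\tfrac12|g(a)|^2+CD(J)^2
  \leq CU(J).\qedhere
$$
\end{proof}

By Lemma~\ref{basic}(iii), we have $U(J')\leq CU(J)$ whenever $J'\subseteq J$. For
$J=[a,b]$ with midpoint $c$ put
$$
  \sigma(J)=\bigl|\tfrac12(g(a)+g(b))-g(c)\bigr|.
$$

\begin{lem}\label{test}
If $D(J)\leq\theta\leq1$, then there is $y\in B$ such that
$$
  |y-\gamma(c)|\leq C\theta|J|\quad\text{and}\quad
  \sigma(J)\leq C\,\frac{U(J)}\theta+|f(y)-g(c)|.
$$
\end{lem}
\begin{proof}
Choose a unit vector $w$ with $\sigma(J)=\ip{\frac12(g(a)+g(b))-g(c)}w$ and let
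$$
  y=\tfrac12(\gamma(a)+\gamma(b))+\theta|J|w.
$$
Then $y\in B$, because $B$ is convex and contains the points within $|I|$ of the
arc. By~\eqref{eq:osc}, the point $\frac12(\gamma(a)+\gamma(b))$ is within
$C|J|D(J)\leq C\theta|J|$ of $\gamma(c)$. This gives the first inequality.

Now $y-\gamma(a)=\theta|J|w+\frac12\gamma[J]$ and
$y-\gamma(b)=\theta|J|w-\frac12\gamma[J]$. Add the inequalities~\eqref{eq:osl} for
the pairs $y,\gamma(a)$ and $y,\gamma(b)$ to get
$$
  \theta|J|\,\ip{2f(y)-g(a)-g(b)}w+\tfrac12\ip{g[J]}{\gamma[J]}\geq-CL|J|^2.
$$
By Lemma~\ref{speed} this implies
$\ip{\frac12(g(a)+g(b))-f(y)}w\leq CU(J)/\theta$. The second inequality follows on
adding $\ip{f(y)-g(c)}w$ to both sides.
\end{proof}

Quasisymmetry bounds $|f(y)-g(c)|$ only by a multiple of $\theta^\alpha D(J)$,
which is too weak for our purpose. However, the resulting estimate improves
itself.

\begin{lem}\label{sharp}
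$\sigma(J)^2\leq CU(J)D(J)$ for all $J\subseteq I$.
\end{lem}
\begin{proof}
Put $\eps(J)=U(J)/D(J)$ and note that $\eps(J)\geq D(J)$. We first show that
\begin{equation}\label{eq:crude}
  \sigma(J)\leq C\eps(J)^{\alpha/2}D(J)\qquad\text{for all $J\subseteq I$}.
\end{equation}
If $\eps(J)>1$, then both~\eqref{eq:crude} and the lemma follow from
$\sigma(J)\leq CD(J)$. So let $\eps(J)\leq1$ and put $\theta=\eps(J)^{1/2}$. Then
$D(J)\leq\theta\leq1$ and $U(J)=\theta^2D(J)$. Lemma~\ref{test} provides $y$ with
$|y-\gamma(c)|\leq C\theta|J|$ and
\begin{equation}\label{eq:twice}
  \sigma(J)\leq C\theta D(J)+|f(y)-g(c)|.
\end{equation}
By Lemma~\ref{basic}(i) the last term is at most $C\theta^\alpha D(J)$, and
\eqref{eq:crude} follows.

Keep $J$, $\theta$ and $y$. Choose $m\geq0$ with $\theta/2<2^{-m}\leq\theta$, and
intervals $J=J_0\supseteq J_1\supseteq\dots\supseteq J_m\ni c$, each a half of the
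previous one. We claim that
\begin{equation}\label{eq:linear}
  D(J_m)\leq C\theta D(J).
\end{equation}
If $D(J_k)\leq\theta D(J)$ for some $k\leq m$, this follows from
Lemma~\ref{basic}(iii). Otherwise, for every $k\leq m$,
$$
  \eps(J_k)\leq\frac{CU(J)}{\theta D(J)}=C\theta.
$$
Hence~\eqref{eq:crude}, applied to $J_k$ with $k<m$, gives
$$
  D(J_{k+1})\leq\tfrac12D(J_k)+\sigma(J_k)\leq\tfrac12(1+C\theta^{\alpha/2})D(J_k).
$$
Thus $D(J_m)\leq\theta\exp(Cm\theta^{\alpha/2})D(J)$. Since $m\leq\log_2(2/\theta)$,
the exponential is bounded, and~\eqref{eq:linear} is proved.

Finally, $|y-\gamma(c)|\leq C|J_m|$. Lemma~\ref{basic}(i) for the interval $J_m$
and~\eqref{eq:linear} give $|f(y)-g(c)|\leq C\theta D(J)$. So~\eqref{eq:twice}
becomes $\sigma(J)\leq C\theta D(J)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{monoL}]
We use the Pythagorean estimate familiar from~\cite{Jon}. The vectors $p=g[J^-]$
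and $q=g[J^+]$ satisfy
$$
  (|p|+|q|)^2-|p+q|^2=2|p||q|-2\ip pq\leq|p-q|^2=4\sigma(J)^2.
$$
Divide by $|p|+|q|+|p+q|\geq2D(J)$ and apply Lemma~\ref{sharp}:
$$
  D(J^-)+D(J^+)\leq D(J)+Cu[J]+CD(J)^2.
$$
Now sum this inequality over the intervals $J'\in\PP_m(J)$. Since
$D(J')\leq C2^{-\alpha m}$ by Lemma~\ref{basic}(iii), we get
$$
  V_{m+1}(J)\leq(1+C2^{-\alpha m})V_m(J)+Cu[J].
$$
The product $\prod_m(1+C2^{-\alpha m})$ converges and $V_0(J)=D(J)$. Condition
$\mathsf L$ follows by induction.
\end{proof}

This completes the proof of Theorem~\ref{thm:mono}. The case of segments gives an
analogue of~\cite[Corollary~3.6]{ZHMNV} in all dimensions. For reduced mappings of
the plane it is due to Kovalev and Onninen~\cite{KO1}; see also~\cite{KO2}.

\begin{coro}
A monotone quasiconformal mapping $f:\Omega\to\R^n$ takes every line segment in
$\Omega$ to an arc of Hausdorff dimension $1$.
\end{coro}
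\begin{proof}
We may assume that the segment is a short arc. For $p>1$, condition $\mathsf L$ and
Lemma~\ref{basic} give
$$
  \sum_{J\in\PP_m(I)}(\diam g(J))^p\leq C(m+1)2^{-\alpha(p-1)m}\to0.\qedhere
$$
\end{proof}

\section{Quasiconformal fields with branching integral curves}\label{sec:ex}

We now show that Theorem~\ref{thm:mono} fails as soon as the angle between
$f(x)-f(y)$ and $x-y$ may exceed a right angle by a fixed amount, however small.

\begin{thm}\label{thm:delta}
Let $n\geq2$, $K>1$ and $-1\leq\delta<0$. There is a $K$-quasiconformal
$\delta$-monotone homeomorphism of $\R^n$ that has a non-critical branching point.
\end{thm}

Osgood's theorem~\cite{Osg} excludes branching for any field that has a modulus of
continuity $\omega$ with $\int_0^1dr/\omega(r)=\infty$. Quasiconformality does not
allow us to relax this condition.

\begin{thm}\label{thm:osgood}
Let $n\geq2$ and $K>1$. Let $\omega:[0,\infty)\to[0,\infty)$ be increasing and
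concave, with $\omega(0)=0$ and $\int_0^1dr/\omega(r)<\infty$. There is a
$K$-quasiconformal homeomorphism $f$ of $\R^n$ such that
$|f(x)-f(y)|\leq\omega(|x-y|)$ whenever $|x-y|\leq\frac12$, and the non-critical
branching points of $f$ contain a $C^1$ arc.
\end{thm}

Both fields come from one construction. We prescribe the velocity along one
integral curve, extend it to space, and add a small term that pushes the other
solutions away from this curve. The velocity is a limit of piecewise linear
functions, as in~\cite[Section~5]{ZHMNV}, with four-adic slopes in the manner of
Kahane~\cite{Kah}. The extension by averaging goes back to Beurling and
Ahlfors~\cite{BA}; for non-real boundary values see~\cite{Sem}, and for higher
dimensions~\cite{TV}.

In this section $C$ depends only on $n$ and on the kernel $\rho$ fixed below. The
parameter $\theta>0$ is assumed small in terms of these.

\subsection*{Construction of the field}
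For $k\geq0$ let $\DD_k$ consist of the intervals $[j4^{-k},(j+1)4^{-k})$, $j\in\Z$.
Each $J\in\DD_k$ has four \emph{children} in $\DD_{k+1}$, ordered from left to right,
and two \emph{neighbors} in $\DD_k$.

\begin{defn}
A \emph{$\theta$-system} is a family of complex numbers $b(J)$,
$J\in\bigcup_k\DD_k$, called \emph{slopes}, such that
\begin{enum}
\item $b(J)=1$ for $J\in\DD_0$,
\item $b(J)$ is the mean of the slopes of the children of $J$, and each of these
has modulus at least $|b(J)|$,
\item $|b(J')-b(J)|\leq\theta|b(J)|$ if $J'$ is a child or a neighbor of $J$.
\end{enum}
\end{defn}

Fix a $\theta$-system. Let $b_k$ be the function equal to $b(J)$ on each
$J\in\DD_k$. Then $|b_k(t)|$ is nondecreasing in $k$, and
$1\leq|b_k|\leq(1+\theta)^k$. Put $h_k(t)=\int_0^tb_k$. By (ii), the functions
$h_{k+1}$ and $h_k$ agree at the endpoints of each $J\in\DD_k$. By (iii), they differ
by at most $\theta|b(J)||J|$ on $J$. Summing a geometric series, we see that $h_k$
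converges uniformly to a continuous function $h:\R\to\C$ with $h(0)=0$ and
\begin{equation}\label{eq:hk}
  |h-h_k|\leq2\theta|b(J)||J|\qquad\text{on $J\in\DD_k$}.
\end{equation}
For $0<R\leq1$ define $k(R)$ by $4^{-k(R)-1}<R\leq4^{-k(R)}$. For $R>1$ let $k(R)=0$.
Put $\beta(t,R)=b_{k(R)}(t)$.

\begin{lem}\label{flat1}
If $\beta=\beta(t,R)$ and $|t'-t|\leq3R$, then
$$
  |h(t')-h(t)-\beta(t'-t)|\leq C\theta|\beta|R.
$$
\end{lem}
\begin{proof}
For $R>1$ this follows from~\eqref{eq:hk} with $k=0$. Otherwise let $k=k(R)$. The
interval $[t-3R,t+3R]$ meets at most seven intervals of $\DD_k$, and on these
$|b_k-\beta|\leq C\theta|\beta|$ by (iii). So the estimate holds with $h_k$ in place
of $h$. It remains to use~\eqref{eq:hk} and $4^{-k}<4R$.
\end{proof}

Fix a smooth even function $\rho\geq0$ supported in $[-1,1]$, with integral $1$. For
$s>0$ put
$$
  H(t,s)=\int h(t+s\tau)\rho(\tau)\,d\tau,
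$$
and let $H_t$ be the derivative of $H$ in $t$. Identify $\R^n$ with
$\C\times\R^{n-2}$. Write its points as $x=(t+iy,\xi)$, and let
$s=(y^2+|\xi|^2)^{1/2}$ be the distance of $x$ from the $t$-axis. Define
$$
  F(x)=\bigl(H+iyH_t+i\theta y|H_t|,\ |H_t|\,\xi\bigr)\qquad\text{if $s>0$},
$$
where $H$ and $H_t$ are evaluated at $(t,s)$. On the axis put $F(t,0)=(h(t),0)$. The
term $i\theta y|H_t|$ is the one that will cause branching.

For $\beta\in\C\setminus\{0\}$ let $T_\beta(z,\xi)=(\beta z,|\beta|\xi)$. This is a
sense-preserving similarity with ratio $|\beta|$.

\begin{lem}\label{flat2}
Let $x=(t+iy,\xi)$, $r>0$ and $\beta=\beta(t,\max(r,s))$. Then
$$
  |F(x')-F(x)-T_\beta(x'-x)|\leq C\theta|\beta|r\qquad\text{whenever $|x'-x|\leq r$}.
$$
Moreover, $\frac12|\beta(t,s)|\leq|H_t(t,s)|\leq2|\beta(t,s)|$ for $s>0$.
\end{lem}
\begin{proof}
Let $R=\max(r,s)$ and $\ell(t')=h(t)+\beta(t'-t)$. Let $E$ be obtained from $h-\ell$
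in the same way as $H$ is obtained from $h$. Then $H=\ell+E$ and $H_t=\beta+E_t$.

Let $x'=(t'+iy',\xi')$ satisfy $|x'-x|\leq r$, and let $s'$ be its distance from the
axis. Then $[t'-s',t'+s']\subseteq[t-3R,t+3R]$. If $s'>0$, we differentiate the
kernel and apply Lemma~\ref{flat1} to get
\begin{equation}\label{eq:E}
  |\nabla^jE(t',s')|\leq C\theta|\beta|R\,(s')^{-j},\qquad j=0,1,2.
\end{equation}
The case $x'=x$, $r=s$, $j=1$ proves the last statement of the lemma.

We have $F(x')=(\ell(t')+iy'\beta,|\beta|\xi')+G(x')$. The first summand is an
affine mapping with linear part $T_\beta$, and
$$
  G(x')=\bigl(E+iy'E_t+i\theta y'|\beta+E_t|,\ (|\beta+E_t|-|\beta|)\,\xi'\bigr)
$$
for $s'>0$. On the axis $G=(h-\ell,0)$. Since $|y'|,|\xi'|\leq s'\leq2R$, it follows
from~\eqref{eq:E} and Lemma~\ref{flat1} that $|G(x')|\leq C\theta|\beta|R$. This
settles the case $r\geq s/2$, in which $R\leq2r$.

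If $r<s/2$, then $s'\geq R/2$ throughout the ball $|x'-x|\leq r$. In this case
\eqref{eq:E} shows that $G$ is Lipschitz on the ball with constant
$C\theta|\beta|$, and we are done again.
\end{proof}

Next we change the variable so that $h$ governs the velocity along an integral
curve. Let $P(t)=\int_0^th$ and
$$
  \Gamma(t+iy)=\int P(t+y\tau)\bigl(\rho(\tau)-i\rho'(\tau)\bigr)\,d\tau.
$$
Since $P$ is $C^1$ and $P(0)=P'(0)=0$, the mapping $\Gamma:\C\to\C$ is $C^1$, and it
vanishes at $0$ together with its derivative. Since $\rho$ is even, differentiation
under the integral sign gives
\begin{equation}\label{eq:Gamma}
  \partial_t\Gamma(t+iy)=H(t,|y|)+iyH_t(t,|y|)\quad(y\neq0),\qquad
  \partial_t\Gamma(t)=h(t).
\end{equation}
Let $\chi$ be a smooth function with compact support that equals $1$ near $0$. If
$\lambda$ is large, then $\Phi(z)=z+\chi(\lambda z)\Gamma(z)$ satisfies
$\|D\Phi-\mathrm{Id}\|\leq\theta$ everywhere. Fix such a $\lambda$. Then $\Phi$ is a
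$C^1$ diffeomorphism of $\C$, equal to $z+\Gamma(z)$ near $0$. Extend it to $\R^n$ by
$\Phi(z,\xi)=(\Phi(z),\xi)$. The field associated with the $\theta$-system is
$$
  f=(1,0)+F\circ\Phi^{-1}.
$$

\begin{prop}\label{qc}
The field $f$ is a $(1+C\theta)$-quasiconformal homeomorphism of $\R^n$. For every
$x\in\R^n$ and $r>0$ there is a slope $\beta$ with $1\leq|\beta|\leq\sup|b_{k(2r)}|$
such that
\begin{equation}\label{eq:flatf}
  |f(x')-f(x)-T_\beta(x'-x)|\leq C\theta|\beta|r\qquad\text{whenever $|x'-x|\leq r$}.
\end{equation}
\end{prop}
\begin{proof}
If $|x'-x|\leq r$, then $\Phi^{-1}(x')-\Phi^{-1}(x)$ has length at most $2r$ and
differs from $x'-x$ by at most $2\theta r$. So~\eqref{eq:flatf} follows from
Lemma~\ref{flat2}, applied at $\Phi^{-1}(x)$ with radius $2r$. In particular,
\begin{equation}\label{eq:twosided}
  (1-C\theta)|\beta|r\leq|f(x')-f(x)|\leq(1+C\theta)|\beta|r
  \qquad\text{for $|x'-x|=r$}.
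\end{equation}
Since $1\leq|\beta|\leq(1+\theta)^{k(2r)}$, the mapping $f$ is continuous, injective
and proper. By invariance of domain it is a homeomorphism of $\R^n$. It is
sense-preserving, because by~\eqref{eq:flatf} it has the same degree on spheres as
$T_\beta$. The bound on the dilatation follows from~\eqref{eq:twosided}.
\end{proof}

\begin{prop}\label{ode}
There are an open square $W\subseteq\C$ centered at $0$ and a continuous function
$q(t,y)$ on $W$ with the following properties.
\begin{enum}
\item The field $f$ has no zero in $\Phi(W)\times\{0\}$. The mapping $\Phi$ takes the
graph of any solution of $dy/dt=q(t,y)$ to an integral curve of $f$, up to an
increasing change of parameter.
\item $q(t,0)=0$ and $|q|\leq2$.
\item $q(t,y)\geq\frac14\theta y\,|b_l(t)|$ whenever $0<y\leq4^{-l}$.
\end{enum}
\end{prop}
\begin{proof}
Put $p(t+iy)=\theta y|H_t(t,|y|)|$ for $y\neq0$, and $p=0$ on the real axis. By
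Lemma~\ref{flat2}, $|p|\leq2\theta|y|(1+\theta)^{k(|y|)}$, so $p$ is continuous.
Choose $W$ so small that $|p|\leq1$ and $\Phi(z)=z+\Gamma(z)$ on $W$.

On the plane $\xi=0$ the field $f$ is tangent to this plane. For $z\in W$ we have,
by~\eqref{eq:Gamma},
$$
  f(\Phi(z))=1+\partial_t\Gamma(z)+ip(z)=\partial_t\Phi(z)+ip(z).
$$
Hence $\Phi$ takes integral curves of the field
$$
  X(z)=1+p(z)\,D\Phi(z)^{-1}i
$$
to integral curves of $f$. For $\theta\leq\frac15$ we have
$|D\Phi(z)^{-1}i-i|\leq\frac14$. So the real part $X_1$ of $X$ lies in
$[\frac34,\frac54]$, and the imaginary part $X_2$ lies between $\frac34p$ and
$\frac54p$. The function $q=X_2/X_1$ therefore satisfies (i) and (ii).

If $0<y\leq4^{-l}$, then $k(y)\geq l$, and Lemma~\ref{flat2} gives
$$
  q\geq\tfrac35p\geq\tfrac3{10}\theta y|\beta(t,y)|\geq\tfrac14\theta y|b_l(t)|.
  \qedhere
$$
\end{proof}

The function $y=0$ solves $dy/dt=q$. Suppose that another solution vanishes at $t_0$
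and is positive immediately to the right of $t_0$. Continue it by $0$ to the left.
By Proposition~\ref{ode}(i), $\Phi(t_0)$ is then a non-critical branching point of
$f$. It remains to choose systems for which such solutions exist.

\subsection*{Proof of Theorem~\ref{thm:delta}}
Let $N$ be a large integer and put
$$
  \varphi=\frac\pi{2N-1},\qquad\tau=\tan\varphi,\qquad\theta=2\tau.
$$
We assign to each interval a slope $b$ and an integer index $j$. On $\DD_0$ let
$(b,j)=(1,0)$. If $J$ carries $(b,j)$ with $|j|<N$, then its children carry
$$
  (b,j),\qquad(b(1+i\tau),j+1),\qquad(b(1-i\tau),j-1),\qquad(b,j).
$$
If $|j|=N$, then all four children carry $(b,j)$.

This is a $\theta$-system. Only condition (iii) for neighbors with different parents
needs comment. Such neighbors have the same slopes as their parents, so the condition
follows by induction.

A slope with index $j$ has argument $j\varphi$, and
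$N\varphi=\frac\pi2+\frac\varphi2$. Hence every slope $\beta$ satisfies
$$
  \ip{T_\beta v}v\geq-\sin(\varphi/2)\,|\beta||v|^2\qquad\text{for all $v\in\R^n$}.
$$
Use~\eqref{eq:flatf} and~\eqref{eq:twosided} with $r=|x'-x|$ to get
$$
  \ip{f(x')-f(x)}{x'-x}\geq-C\theta|\beta|r^2\geq-C\theta|f(x')-f(x)||x'-x|.
$$
So we can fix $N$ so large that $f$ is $K$-quasiconformal and $\delta$-monotone.

The small excess of $N\varphi$ over $\pi/2$ makes lengths grow exponentially. To see
this, give an interval carrying $(b,j)$ the weight $|b|\cos\frac{\pi j}{2N}$. Since
$|1\pm i\tau|=1/\cos\varphi$, the mean weight of the children is $\Lambda$ times the
weight of the parent, where
$$
  \Lambda=\frac12+\frac{\cos(\pi/2N)}{2\cos\varphi}>1.
$$
This holds also for $|j|=N$, when all these weights vanish.

The interval $I_k=[3\cdot4^{-k-1},4^{-k})$ is the last child of $[0,4^{-k})$, so it
carries $(1,0)$. Since weights do not exceed the moduli of the slopes,
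$$
  \int_{I_k}|b_l|\geq\Lambda^{l-k-1}4^{-k-1}\qquad\text{for $l>k$}.
$$
Fix an integer $M\geq2$ with $\Lambda^{M-1}\geq8$. Then
$\int_{I_k}|b_{Mk}|\geq2^k/(4\Lambda)$ for $k\geq1$. Choose $k_0\geq1$ so that
$[0,4^{-k_0}]^2\subseteq W$ and
\begin{equation}\label{eq:big}
  \frac\theta4\int_{I_k}|b_{Mk}|>M\log4\qquad\text{for all $k\geq k_0$}.
\end{equation}

Using Peano's theorem, solve $dy/dt=q$ backward from $y(4^{-k_0})=4^{-Mk_0}$. If the
solution reaches $0$, continue it by $0$. We obtain a nonnegative nondecreasing
solution on $[0,4^{-k_0}]$. We claim that
$$
  y(4^{-k})\leq4^{-Mk}\qquad\text{for all $k\geq k_0$}.
$$
Suppose this holds for $k$ and fails for $k+1$. Then $4^{-M(k+1)}<y\leq4^{-Mk}$ on
$I_k$, so $\log y$ increases by less than $M\log4$ on $I_k$. On the other hand,
Proposition~\ref{ode}(iii) gives $(\log y)'\geq\frac\theta4|b_{Mk}|$ there. This
contradicts~\eqref{eq:big}, and the claim follows by induction.

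Thus $y(0)=0$, while $y(4^{-k_0})>0$. If $t_0$ is the last zero of $y$, then
$\Phi(t_0)$ is a non-critical branching point. \qed

\subsection*{Proof of Theorem~\ref{thm:osgood}}
Put $M_k=4^k\omega(4^{-k})/\omega(1)$. By concavity $1=M_0\leq M_1\leq\cdots$.
Moreover $\sum_k1/M_k<\infty$, because
$$
  \int_{4^{-k-1}}^{4^{-k}}\frac{dr}{\omega(r)}\geq\frac3{4\omega(1)M_k}.
$$
Let $\varphi>0$ be small, $\theta=2\varphi$ and $\Lambda=2/(1+\cos\varphi)$. Define
$$
  m_0=1,\qquad m_{k+1}=\min(M_{k+1},\Lambda m_k).
$$
Then $m_k\leq M_k$ and $1\leq m_{k+1}/m_k\leq\Lambda$. Since $\Lambda>1$ and
$1/m_{k+1}\leq1/M_{k+1}+1/(\Lambda m_k)$, we also have $\sum_k1/m_k<\infty$.

Choose $\varphi_k\in[0,\varphi]$ with $m_{k+1}/m_k=2/(1+\cos\varphi_k)$. Start with
slope $1$ on $\DD_0$. The children of $J\in\DD_k$ get the slope $b(J)m_{k+1}/m_k$
multiplied, in turn, by
$$
  1,\qquad e^{i\varphi_k},\qquad e^{-i\varphi_k},\qquad1.
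$$
This is a $\theta$-system with $|b_k|=m_k$. Indeed, the mean is right by the choice of
$\varphi_k$. The slopes of a child and its parent have ratio within
$\Lambda-1+\varphi\leq\theta$ of $1$. The slopes of neighbors have ratio $e^{i\psi}$
with $|\psi|\leq2\varphi$, by induction as before.

Fix $\varphi$ so small that the associated field $f$ is $K$-quasiconformal. If
$0<r=|x'-x|\leq\frac12$, then $4^{-k(2r)}\geq r$. By~\eqref{eq:twosided} and concavity,
$$
  |f(x')-f(x)|\leq2rM_{k(2r)}\leq2\omega(r)/\omega(1).
$$
So $\frac12\omega(1)f$ has the required modulus of continuity. It has the same
dilatation and the same branching points as $f$.

Write $W=(-4a,4a)^2$ and let $|t_0|\leq a$. For large $l$ let $y_l$ solve $dy/dt=q$ on
$[t_0,t_0+a]$ with $y_l(t_0)=4^{-l}$. Such a solution exists because $|q|\leq2$, and
it is nondecreasing. By Proposition~\ref{ode}(iii), it spends time at most
$6/(\theta m_j)$ in the range $4^{-j-1}<y\leq4^{-j}$. Therefore
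$$
  y_l(t)\geq4^{-k}\qquad\text{whenever $l\geq k$ and }
  t-t_0\geq\frac6\theta\sum_{j\geq k}\frac1{m_j}.
$$
By the Arzel\`a--Ascoli theorem, a subsequence of $y_l$ converges uniformly to a
solution $y$ with $y(t_0)=0$. The tails of $\sum1/m_j$ tend to $0$, so $y(t)>0$ for all
$t\in(t_0,t_0+a]$. Hence every point of the $C^1$ arc $\Phi([-a,a])$ is a non-critical
branching point. \qed

\section{Remarks and questions}\label{sec:Q}

\subsection*{Hilbert spaces}
The proof of Theorem~\ref{thm:mono} uses only~\eqref{eq:qs}, \eqref{eq:osl} and the
inner product. It therefore gives uniqueness at non-critical points for locally
quasisymmetric fields in a Hilbert space that satisfy~\eqref{eq:osl}.

\subsection*{Dependence on initial data}
For reduced planar fields, solutions depend on their initial values in a locally
Lipschitz way away from the critical point~\cite{IKO}. The argument of
Theorem~\ref{thm:L} does not give this.

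\begin{question}
What is the best modulus of continuity for the flow of a monotone quasiconformal field
near a non-critical point? Can the flow fail to be Lipschitz?
\end{question}

\subsection*{The set of branching points}
By Theorem~\ref{thm:osgood}, this set can have Hausdorff dimension at least $1$ for
every $K>1$.

\begin{question}
How large can the Hausdorff dimension of the set of branching points of a
$K$-quasiconformal field in $\R^n$ be? Can this set be dense?
\end{question}

\end{document}
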